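# A short proof of the exact threshold for Ising–Gibbs samplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of a theorem of Mossel and Sly. If $(d-1)\tanh\beta<1$, then the Gibbs sampler for the ferromagnetic Ising model mixes in $O(n\log n)$ steps on every $n$-vertex graph of maximum degree $d$, uniformly in the external fields. Its spectral gap is also bounded below, on finite and infinite graphs. The proof establishes one covariance inequality for increasing functions by lowering the interactions to zero in small steps, and it gives explicit constants. A separate short argument recovers the upper bound $n^{1+O(1/\log\log n)}$ on $G(n,d/n)$ when $d\tanh\beta<1$.

## 1. Introduction

The Gibbs sampler is both the usual model of how a spin system relaxes and the usual algorithm for sampling from it. For the ferromagnetic Ising model, Mossel and Sly [17] proved that it mixes in $O(n\log n)$ steps on all graphs of maximum degree $d$ when $(d-1)\tanh\beta<1$. This is the uniqueness threshold of the $d$-regular tree. Beyond it the sampler is exponentially slow on random regular graphs [14].

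The known proofs are of two kinds.

- The original proof confines the dynamics to balls by the censoring inequality of Peres and Winkler [18]. It obtains spatial mixing from Weitz's tree [19] and a comparison lemma of [2]. Mixing inside a ball is proved by canonical paths, with a further argument to remove large fields.
- Later proofs establish an entropy inequality, through spectral independence [8, 5] or continuous localization [1, 7, 3]. These methods apply more widely, but each rests on a substantial general theory. The resulting mixing bounds involve the least likely configuration, so uniformity in the fields takes another step.

Our proof needs none of this machinery. It consists of three short lemmas, all proved here, whose origins are as follows.

- Lemma 1 deduces mixing from an inequality for the covariance of an increasing function with the magnetization. This reduction is due to Feng, Guo and Zhang [10], who introduced such a *monotone Poincaré inequality* for the random-cluster model. We repeat their argument for spins.
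- Lemma 2 carries the inequality from one temperature to a slightly lower one. Removing the interaction gradually, at a cost given by the integrated susceptibility, is the strategy of Bauerschmidt and Dagallier [1] for the log-Sobolev inequality. It is a localization scheme in the sense of [7]; see [6] for a scheme based on edges. The auxiliary spins we use come from the classical decoration transformation [11].
- Lemma 3 bounds correlations by a sum over paths. Without fields this is Fisher's bound [12], and with fields it is implicit in [17]. Our induction is Weitz's telescoping argument without the tree; compare the recursive coupling in [4].

The new point is Lemma 2. The monotone Poincaré inequality is linear in the test function, so a step of localization can be controlled by the FKG inequality alone. No entropy estimate or stochastic calculus is required.

After stating the results and fixing notation, we formulate a general theorem and prove it in Section 2. Sections 3 and 4 complete the proof of Theorem 1. Section 5 treats random graphs and is not used elsewhere.

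### 1.1. Our results

The main result is Theorem 1 of [17], with explicit constants.

**Theorem 1.** *Let $d\ge2$ be an integer and let $\beta>0$ satisfy*
$$\delta:=1-(d-1)\tanh\beta>0 .$$
*Put $K=\delta^{-2d/(d-2)}$ if $d\ge3$, and $K=e^{4/\delta}$ if $d=2$. Consider any Ising model with interactions in $[0,\beta]$ and arbitrary external fields, on a graph with $n$ vertices and maximum degree at most $d$. Its discrete time mixing time and continuous time spectral gap satisfy*
$$\tau_{\rm mix}\le\lceil Kn\log(2en)\rceil,\qquad \mathrm{Gap}\ge 1/K. \tag{1}$$
*The bound on the gap also holds on infinite graphs of maximum degree at most $d$.*

In particular $\tau_{\rm mix}\le C(d,\beta)\,n\log n$ for $n\ge2$, and $K\le\delta^{-6}$ for all $d\ge3$. Polynomial dependence on $\delta$ is familiar from the entropy approach [1, 3].

We also reprove the rapid mixing part of Theorem 2 of [17].

**Theorem 2.** *Let $d,\beta>0$ satisfy $d\tanh\beta<1$. With high probability, every Ising model on $G(n,d/n)$ with interactions in $[0,\beta]$ and arbitrary external fields satisfies*
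$$\tau_{\rm mix}\le n^{1+11\beta/\log\log n},\qquad \mathrm{Gap}\ge n^{-11\beta/\log\log n}.$$

The matching lower bound on the mixing time of the homogeneous model comes from [16], and we do not revisit it.

### 1.2. Standard background

**1.2.1. The Ising model.** Let $G=(V,E)$ be a graph on $n$ vertices. The Ising model with interactions $\beta_{uv}\ge0$ and fields $h_v\in\mathbb R$ is the law
$$\mu(\sigma)\propto\exp\Big(\sum_{uv\in E}\beta_{uv}\sigma_u\sigma_v+\sum_{v\in V}h_v\sigma_v\Big),\qquad \sigma\in\{\pm1\}^V .$$
Conditioning on some of the spins gives an Ising model on the remaining vertices, with shifted fields. Differentiation gives $\partial\,\mathbb E f/\partial h_v=\operatorname{Cov}(f,\sigma_v)$.

We write $M=\sum_v\sigma_v$ for the magnetization, $\sigma_{-v}$ for the spins other than $\sigma_v$, and $\theta=\tanh\beta$. For a function $f$ of the spins, let
$$\partial_vf=\tfrac12\big(f|_{\sigma_v=+1}-f|_{\sigma_v=-1}\big),$$
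which depends only on $\sigma_{-v}$. We call $f$ *increasing* if $\partial_vf\ge0$ for all $v$.

**1.2.2. Gibbs sampling.** The sampler picks a uniform vertex $v$ and redraws $\sigma_v$ from its law given $\sigma_{-v}$, whose mean is $\tanh(h_v+\sum_{u\sim v}\beta_{uv}\sigma_u)$. Its transition operator
$$Pf=\frac1n\sum_v\mathbb E[f\mid\sigma_{-v}]$$
is self-adjoint in $L^2(\mu)$. The mixing time $\tau_{\rm mix}$ is the first time at which the chain is within total variation distance $1/(2e)$ of $\mu$ from every initial state.

The continuous time chain has generator $n(P-I)$ and Dirichlet form
$$\mathcal E(f,g)=\sum_v\mathbb E\operatorname{Cov}(f,g\mid\sigma_{-v})=\sum_v\mathbb E\big[\operatorname{Var}(\sigma_v\mid\sigma_{-v})\,\partial_vf\,\partial_vg\big]. \tag{2}$$
Its spectral gap is $\mathrm{Gap}=\inf_f\mathcal E(f,f)/\operatorname{Var}f$. The law of total covariance gives
$$\operatorname{Cov}(f,g)-\operatorname{Cov}(Pf,g)=\tfrac1n\,\mathcal E(f,g). \tag{3}$$

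### 1.3. A general theorem

We say that a model satisfies $\mathrm{MP}(K)$ if
$$\operatorname{Cov}(f,M)\le K\,\mathcal E(f,M)\qquad\text{for every increasing } f .$$
For a fixed finite graph $G$, let $\mathcal I(b)$ be the set of Ising models on $G$ with interactions in $[0,b]$ and arbitrary fields. Define the susceptibility
$$\chi(b)=\sup_{\mu\in\mathcal I(b)}\ \max_{v\in V}\ \operatorname{Cov}_\mu(\sigma_v,M).$$
It is nondecreasing in $b$ and at most $n$.

**Theorem 3.** *Let $G$ be a finite graph of maximum degree at most $d$, and let $\beta>0$. Every model in $\mathcal I(\beta)$ satisfies $\mathrm{MP}(K)$ and the bounds (1), with*
$$K=\exp\Big(2d\int_0^\beta\chi(b)\,db\Big).$$

### 1.4. Proof sketch

By (3), $\mathrm{MP}(K)$ says that each step of the sampler shrinks $\operatorname{Cov}(f,M)$ by a factor $1-1/(Kn)$. For a suitable $f$, this covariance counts the disagreements between the chains started from all plus and all minus.

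Product measures satisfy $\mathrm{MP}(1)$. For a general model, we observe on each edge a very noisy copy of its endpoints. Conditioning on the observations lowers every interaction by $\varepsilon$, and it removes at most a fraction $2d\varepsilon\chi$ of $\operatorname{Cov}(f,M)$. After $\beta/\varepsilon$ rounds we reach a product measure. The condition $(d-1)\theta<1$ is needed only to bound $\chi$.

## 2. Proofs

### 2.1. Monotone coupling

Run the sampler from all initial states at once, choosing the same vertex in every copy and setting its spin by the same uniform random variable. The conditional mean of $\sigma_v$ is increasing in $\sigma_{-v}$, so this coupling preserves the coordinatewise order. Hence $Pf$ is increasing whenever $f$ is.

Since $P^tf\to\mathbb Ef$, summing (3) gives $\operatorname{Cov}(f,g)=\frac1n\sum_{t\ge0}\mathcal E(P^tf,g)$. By (2) this is nonnegative for increasing $f$ and $g$, which is the FKG inequality [13]. Applying it to $f$ and $\sum_uc_u\sigma_u-g$, for constants $c_u$, we obtain
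$$f\text{ increasing and }\partial_ug\le c_u\text{ for all }u\quad\Longrightarrow\quad\operatorname{Cov}(f,g)\le\sum_uc_u\operatorname{Cov}(f,\sigma_u). \tag{4}$$

**Lemma 1** (after [10]). *If $K\ge1$ and $\mathrm{MP}(K)$ holds, then (1) holds.*

*Proof.* Put $\rho=1-1/(Kn)$. For increasing $f$, (3) and $\mathrm{MP}(K)$ give $\operatorname{Cov}(Pf,M)\le\rho\operatorname{Cov}(f,M)$. As $Pf$ is again increasing,
$$\operatorname{Cov}(P^tf,M)\le\rho^t\operatorname{Cov}(f,M).$$

Let $+$ and $-$ denote the two constant configurations, and take $f=\mathbf 1_{\{+\}}/\mu(+)-\mathbf 1_{\{-\}}/\mu(-)$. This function is increasing and has mean zero. By self-adjointness,
$$\operatorname{Cov}(P^tf,M)=P^tM(+)-P^tM(-)=2\,\mathbb ED_t,$$
where $D_t$ counts the disagreements at time $t$ between the coupled chains started from $+$ and $-$. Thus $\mathbb ED_t\le n\rho^t$.

Every other copy lies between these two. So all copies, including a stationary one, agree at time $t$ except with probability at most $n\rho^t$. This proves the bound on $\tau_{\rm mix}$.

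If $P\phi=\lambda\phi$ with $\phi$ nonconstant, compare the chains started at a maximizer and a minimizer of $\phi$. This gives $|\lambda|^t\le n\rho^t$ for all $t$. Hence $|\lambda|\le\rho$, and $\mathrm{Gap}\ge n(1-\rho)=1/K$. ∎

### 2.2. Lowering the interactions

**Lemma 2.** *Let $G$ have maximum degree at most $d$, let $0<\varepsilon\le b$, and suppose that $\kappa:=2d\varepsilon\chi(b)<1$. If every model in $\mathcal I(b-\varepsilon)$ satisfies $\mathrm{MP}(K)$, then every model in $\mathcal I(b)$ satisfies $\mathrm{MP}(K/(1-\kappa))$.*

*Proof.* Let $\sigma$ have law $\mu\in\mathcal I(b)$. For each edge put $\varepsilon_{uv}=\min(\varepsilon,\beta_{uv})$, and define $a_{uv}\ge0$ by $\log\cosh 2a_{uv}=2\varepsilon_{uv}$. Given $\sigma$, draw independent edge spins $\xi_{uv}\in\{\pm1\}$ with
$$\mathbb P(\xi_{uv}=s\mid\sigma)=\frac{\exp\big(s\,a_{uv}(\sigma_u+\sigma_v)\big)}{2\cosh\big(a_{uv}(\sigma_u+\sigma_v)\big)} .$$
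The denominator equals $2\exp(\varepsilon_{uv}(1+\sigma_u\sigma_v))$. By Bayes' rule, the law of $\sigma$ given $\xi$ is therefore the Ising model with interactions $\beta_{uv}-\varepsilon_{uv}$ and fields $h_v+\sum_{u\sim v}a_{uv}\xi_{uv}$. This model lies in $\mathcal I(b-\varepsilon)$.

Let $F(\xi)=\mathbb E[M\mid\xi]$ and $g(\sigma)=\mathbb E[F(\xi)\mid\sigma]$. For an increasing function $f$ of $\sigma$, the law of total covariance reads
$$\operatorname{Cov}(f,M)=\mathbb E\operatorname{Cov}(f,M\mid\xi)+\operatorname{Cov}(f,g). \tag{5}$$

To the first term we apply the hypothesis, in the form given by (2):
$$\mathbb E\operatorname{Cov}(f,M\mid\xi)\le K\sum_v\mathbb E\big[\operatorname{Var}(\sigma_v\mid\sigma_{-v},\xi)\,\partial_vf\big]\le K\,\mathcal E(f,M).$$
The last step holds because $\partial_vf$ is a nonnegative function of $\sigma_{-v}$, and further conditioning reduces variance on average.

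For the second term we bound $\partial_vg$. Changing $\xi_{uv}$ from $-1$ to $+1$ raises two fields by $2a_{uv}$, so it raises $F$ by at most $4a_{uv}\chi(b)$. Changing $\sigma_v$ from $-1$ to $+1$ affects only the laws of the edge spins at $v$, and it raises each $\mathbb P(\xi_{uv}=+1\mid\sigma)$ by $\frac12\tanh2a_{uv}$. Changing these laws one at a time gives
$$2\,\partial_vg\le\sum_{u\sim v}\tfrac12\tanh(2a_{uv})\cdot4a_{uv}\chi(b)\le 4d\varepsilon\chi(b)=2\kappa .$$
Here we used $a\tanh2a\le\int_0^{2a}\tanh x\,dx=\log\cosh2a$, which follows from concavity of $\tanh$ on $[0,\infty)$.

By (4), $\operatorname{Cov}(f,g)\le\kappa\operatorname{Cov}(f,M)$. So (5) yields $(1-\kappa)\operatorname{Cov}(f,M)\le K\,\mathcal E(f,M)$. ∎

### 2.3. Proof of Theorem 3

In a model from $\mathcal I(0)$ the spins are independent. Hence $\operatorname{Cov}(f,\sigma_v)=\mathbb E\operatorname{Cov}(f,\sigma_v\mid\sigma_{-v})$, and summing over $v$ gives $\mathrm{MP}(1)$.

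For large $N$, apply Lemma 2 $N$ times with $\varepsilon=\beta/N$. Every model in $\mathcal I(\beta)$ then satisfies $\mathrm{MP}$ with constant
$$\prod_{j=1}^N\Big(1-\frac{2d\beta}{N}\,\chi\Big(\frac{j\beta}{N}\Big)\Big)^{-1}.$$
Since $\chi$ is bounded and monotone, this product tends to $\exp(2d\int_0^\beta\chi)$ as $N\to\infty$. Lemma 1 gives (1). ∎

### 2.4. Proofs of Theorems 1 and 2

Paths are always self-avoiding, and $|\gamma|$ is the number of edges of a path $\gamma$. For a graph $H$ let
$$W_H(u,v)=\sum_{\gamma:\,u\to v\text{ in }H}\theta^{|\gamma|},$$
so that $W_H(v,v)=1$. For an Ising model on $H$ let
$$I(u,v)=\tfrac12\big(\mathbb E[\sigma_v\mid\sigma_u=+1]-\mathbb E[\sigma_v\mid\sigma_u=-1]\big).$$
This is the slope of $\mathbb E[\sigma_v\mid\sigma_u]$ as an affine function of $\sigma_u$, so $\operatorname{Cov}(\sigma_u,\sigma_v)=I(u,v)\operatorname{Var}\sigma_u$. The next lemma is proved in Section 3.

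**Lemma 3.** *For every Ising model on a finite graph $H$ with interactions in $[0,\beta]$ and arbitrary fields, $I(u,v)\le W_H(u,v)$. Consequently $\operatorname{Cov}(\sigma_u,\sigma_v)\le W_H(u,v)$.*

*Proof of Theorem 1 for finite graphs.* At most $d(d-1)^{\ell-1}$ paths of length $\ell\ge1$ start at a given vertex. For $b\le\beta$ and $t=\tanh b$, Lemma 3 therefore gives
$$\chi(b)\le1+\sum_{\ell\ge1}d(d-1)^{\ell-1}t^\ell=\frac{1+t}{1-(d-1)t}.$$
Since $db=dt/(1-t^2)$,
$$\int_0^\beta\chi(b)\,db\le\int_0^\theta\frac{dt}{(1-t)(1-(d-1)t)} .$$
For $d\ge3$ the right side equals $\frac1{d-2}\log\frac{1-\theta}{\delta}$, and for $d=2$ it equals $\theta/\delta$. Now apply Theorem 3. ∎

Theorem 2 follows from Lemma 1 and the next statement, which is proved in Section 5.

**Lemma 4.** *Let $d\theta<1$. With high probability, every Ising model on $G(n,d/n)$ with interactions in $[0,\beta]$ satisfies $\mathrm{MP}(K)$ with $K=n^{(10\beta+o(1))/\log\log n}$.*

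## 3. Spatial mixing

*Proof of Lemma 3.* We use induction on the number of vertices. If $u=v$, then $I(u,v)=W_H(u,v)=1$.

Otherwise, conditioning on $\sigma_u=\pm1$ gives the model on $H-u$ with field $h_x\pm\beta_{ux}$ at each neighbor $x$ of $u$. Pass from the minus model to the plus model by raising these fields one at a time.

Raising the field at $x$ does not change the conditional law given $\sigma_x$. For some $y\in\mathbb R$, it increases $\mathbb E\sigma_x$ by
$$\tanh(y+\beta_{ux})-\tanh(y-\beta_{ux})=\frac{2\sinh2\beta_{ux}}{\cosh2y+\cosh2\beta_{ux}}\le2\tanh\beta_{ux}\le2\theta .$$
By induction, $\mathbb E[\sigma_v\mid\sigma_x]$ has slope at most $W_{H-u}(x,v)$ in $\sigma_x$. So this step increases $\mathbb E\sigma_v$ by at most $2\theta\,W_{H-u}(x,v)$. Summing over the neighbors,
$$I(u,v)\le\theta\sum_{x\sim u}W_{H-u}(x,v)=W_H(u,v).\qquad∎$$

## 4. Infinite graphs

Let $G$ be infinite with maximum degree at most $d$, let $\delta>0$, and let $\mu$ be a Gibbs measure. By the standard construction of the dynamics [15, Chapters I and IV], its gap is the infimum of $\mathcal E(f,f)/\operatorname{Var}f$ over nonconstant functions of finitely many spins. We show that the finite-volume bound on this ratio passes to the limit.

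Fix a finite set $U$, and let $\Lambda$ be the set of vertices within distance $R\ge1$ of $U$. Let $\mu_\Lambda$ be the model on the induced graph $G[\Lambda]$, and let $\mu_\Lambda^\eta$ be the model with boundary condition $\eta$. Their fields differ by at most $d\beta$, and only at vertices at distance $R$ from $U$.

Let $\phi$ be a function of $\sigma_U$ with $|\phi|\le1$. By (4) and Lemma 3, whatever the fields on $\Lambda$,
$$\Big|\frac{\partial\,\mathbb E\phi}{\partial h_u}\Big|=|\operatorname{Cov}(\sigma_u,\phi)|\le\sum_{v\in U}W_{G[\Lambda]}(u,v).$$
Interpolating linearly between the two sets of fields gives
$$|\mu_\Lambda^\eta(\phi)-\mu_\Lambda(\phi)|\le d\beta\,|U|\sum_{\ell\ge R}d(d-1)^{\ell-1}\theta^\ell .$$
The right side tends to $0$ as $R\to\infty$. Averaging over $\eta\sim\mu$ shows that $\mu_\Lambda(\phi)\to\mu(\phi)$. In particular, the Gibbs measure is unique.

Now let $f$ depend on finitely many spins, and let $U$ contain those vertices and their neighbors. Then $f$, $f^2$ and $\sum_v\operatorname{Var}(f\mid\sigma_{-v})$ are functions of $\sigma_U$, and the last is the same function under $\mu_\Lambda$ as under $\mu$. The inequality $\operatorname{Var}f\le K\,\mathcal E(f,f)$ holds under every $\mu_\Lambda$, so it holds under $\mu$. This completes the proof of Theorem 1. ∎

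## 5. Random graphs

Theorem 3 is too weak when degrees are unbounded. We verify $\mathrm{MP}$ instead by a static version of the recursion over balls in [17]. Write $B(v,R)$ and $S(v,R)$ for the ball and the sphere of radius $R$ about $v$. For a path $\gamma$, write $\deg\gamma$ for the sum of the degrees of its vertices.

### 5.1. Local mixing

The following bound replaces the cut-width estimates of [17].

**Lemma 5.** *For every Ising model on a finite graph $H$ with interactions in $[0,\beta]$, every increasing $f$ and every vertex $v$,*
$$\operatorname{Cov}(f,\sigma_v)\le\sum_u\ \sum_{\gamma:\,v\to u}e^{2\beta\deg\gamma}\,\mathcal E(f,\sigma_u).$$

*Proof.* Let $m=\mathbb E[\sigma_v\mid\sigma_{-v}]$. Its range lies in an interval of length $2\tanh(\beta\deg v)$. So $\mathbb E[m\mid\sigma_v]$ has slope $s\le\tanh(\beta\deg v)$ in $\sigma_v$. Conditioning first on $\sigma_{-v}$ and then on $\sigma_v$,
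$$\begin{aligned}\operatorname{Cov}(f,\sigma_v)&=\mathcal E(f,\sigma_v)+\operatorname{Cov}(f,m)\\&=\mathcal E(f,\sigma_v)+\mathbb E\operatorname{Cov}(f,m\mid\sigma_v)+s\operatorname{Cov}(f,\sigma_v).\end{aligned}$$
We have $\partial_xm\le1$ for $x\sim v$, and $\partial_xm=0$ otherwise. Also $(1-s)^{-1}\le e^{2\beta\deg v}$. Applying (4) given $\sigma_v$ yields
$$\operatorname{Cov}(f,\sigma_v)\le e^{2\beta\deg v}\Big(\mathcal E(f,\sigma_v)+\sum_{x\sim v}\mathbb E\operatorname{Cov}(f,\sigma_x\mid\sigma_v)\Big).$$
Now use induction for the model on $H-v$ given $\sigma_v$. For $u\ne v$, its Dirichlet form of $f$ and $\sigma_u$ averages over $\sigma_v$ to $\mathcal E(f,\sigma_u)$. ∎

### 5.2. Local geometry

Assume $d\theta<1$, and fix $\lambda$ with $\max(d,1)<\lambda<1/\theta$. Put
$$R=\lceil(\log\log n)^2\rceil,\qquad \mathfrak X=(R+1)\lambda^R\log^2n,\qquad D=\frac{5\log n}{\log\log n}.$$
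The following estimates are routine; compare [16, 17].

**Lemma 6.** *With high probability, the following hold in $G(n,d/n)$ for every vertex $v$:*

1. *$|B(v,R)|\le\mathfrak X$.*
2. *The graph induced on $B(v,R)$ has at most one cycle.*
3. *Every path from $v$ inside $B(v,R)$ has $\deg\gamma\le D$.*

*Proof.* For the first claim, explore breadth first from $v$. Given the exploration up to radius $r$, the size $|S(v,r+1)|$ is dominated by $\mathrm{Bin}(n|S(v,r)|,d/n)$. Suppose $|S(v,r)|\le\lambda^r\log^2n$. By Chernoff's bound, $|S(v,r+1)|\le\lambda^{r+1}\log^2n$ except with probability $e^{-c\log^2n}$, where $c=c(d,\lambda)>0$. Take a union bound over $v$ and $r<R$.

For the second, suppose the ball has two edges outside a breadth-first tree. Joining their endpoints to $v$ in the tree gives a subgraph with $k\le4R+1$ vertices and $k+1$ edges. The expected number of such subgraphs is at most
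$$\sum_{k\le4R+1}n^kk^{2(k+1)}(d/n)^{k+1}=n^{-1+o(1)}.$$

For the third, the second claim shows that a path from $v$ inside the ball consists of at most two tree paths and one further edge. It therefore has $k\le3R+2$ vertices. The expected number of $k$-vertex paths in the graph is at most $nd^{k-1}=n^{1+o(1)}$.

Given that a particular path is present, the number of other edges meeting it is dominated by $\mathrm{Bin}(kn,d/n)$. This number reaches $j=\lceil2\log n/\log\log n\rceil$ with probability at most $(ekd/j)^j\le n^{-2+o(1)}$. So with high probability every such path has $\deg\gamma\le2(k+j)\le D$. ∎

### 5.3. Proof of Lemma 4

Work on the event of Lemma 6. Fix an increasing $f$ and a vertex $v$. Let $B=B(v,R-1)$ and $g=\mathbb E[\sigma_v\mid\sigma_{V\setminus B}]$, so that
$$\operatorname{Cov}(f,\sigma_v)=\mathbb E\operatorname{Cov}(f,\sigma_v\mid\sigma_{V\setminus B})+\operatorname{Cov}(f,g).$$
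Inside $B(v,R)$, at most two paths join $v$ to any given vertex.

We bound the first term by Lemma 5 on $G[B]$. For the second, note that $g$ depends only on the spins in $S(v,R)$. For $u\in S(v,R)$, Lemma 3 on $G[B\cup\{u\}]$ gives $\partial_ug\le2\theta^R$. Together with (4), this yields
$$\operatorname{Cov}(f,\sigma_v)\le2e^{2\beta D}\sum_{u\in B(v,R)}\mathcal E(f,\sigma_u)+2\theta^R\sum_{u\in S(v,R)}\operatorname{Cov}(f,\sigma_u).$$
All terms are nonnegative, and each $u$ lies in at most $\mathfrak X$ balls. Summing over $v$,
$$\operatorname{Cov}(f,M)\le2\mathfrak Xe^{2\beta D}\,\mathcal E(f,M)+2\mathfrak X\theta^R\operatorname{Cov}(f,M).$$
Since $\lambda\theta<1$, we have $\mathfrak X\theta^R\to0$. Hence for large $n$, $\mathrm{MP}(K)$ holds with
$$K=4\mathfrak Xe^{2\beta D}=n^{(10\beta+o(1))/\log\log n}.\qquad∎$$

## 6. Conclusion

Theorem 3 assumes nothing about the temperature, so any bound on the susceptibility gives a bound on the mixing time. By the inequality of Ding, Song and Sun [9], covariances of spins are largest at zero field. It would therefore suffice to bound the zero-field susceptibility, although we did not need this fact.

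### 6.1. Open problems

The argument depends on the sampler preserving increasing functions. For the antiferromagnetic Ising and hardcore models, optimal mixing in the uniqueness regime is known through entropy methods [8]. We do not know whether an inequality that is linear in the test function can give a comparably short proof for these models.

## References

[1] R. Bauerschmidt and B. Dagallier. Log-Sobolev inequality for near critical Ising models. *Comm. Pure Appl. Math.* 77 (2024). arXiv:2202.02301.

[2] N. Berger, C. Kenyon, E. Mossel and Y. Peres. Glauber dynamics on trees and hyperbolic graphs. *Probab. Theory Related Fields* 131 (2005), 311–340.

[3] X. Chen, Z. Chen, Y. Yin and X. Zhang. Rapid mixing at the uniqueness threshold. arXiv:2411.03413.

[4] X. Chen and W. Feng. Rapid mixing via coupling independence for spin systems with unbounded degree. arXiv:2407.04672.

[5] X. Chen, W. Feng, Y. Yin and X. Zhang. Optimal mixing time for the Ising model in the uniqueness regime. arXiv:2111.03034.

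[6] X. Chen, Z. Ju, T. Miao, Y. Yin and X. Zhang. Edge-tilting field dynamics: rapid mixing at the uniqueness threshold and optimal mixing for Swendsen–Wang dynamics. arXiv:2604.10525.

[7] Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. *FOCS* (2022).

[8] Z. Chen, K. Liu and E. Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. *STOC* (2021).

[9] J. Ding, J. Song and R. Sun. A new correlation inequality for Ising models with external fields. arXiv:2107.09243.

[10] W. Feng, H. Guo and Y. Zhang. An $\widetilde O(n^2)$-time sampler for zero-field ferromagnetic Ising models. arXiv:2609.26197.

[11] M. E. Fisher. Transformations of Ising models. *Phys. Rev.* 113 (1959), 969–981.

[12] M. E. Fisher. Critical temperatures of anisotropic Ising lattices. II. General upper bounds. *Phys. Rev.* 162 (1967), 480–485.

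[13] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre. Correlation inequalities on some partially ordered sets. *Comm. Math. Phys.* 22 (1971), 89–103.

[14] A. Gerschenfeld and A. Montanari. Reconstruction for models on random graphs. *FOCS* (2007), 194–204.

[15] T. M. Liggett. *Interacting Particle Systems.* Springer, 1985.

[16] E. Mossel and A. Sly. Rapid mixing of Gibbs sampling on graphs that are sparse on average. *Random Structures Algorithms* 35 (2009), 250–270.

[17] E. Mossel and A. Sly. Exact thresholds for Ising–Gibbs samplers on general graphs. *Ann. Probab.* 41 (2013), 294–328.

[18] Y. Peres and P. Winkler. Can extra updates delay mixing? *Comm. Math. Phys.* 323 (2013), 1007–1016.

[19] D. Weitz. Counting independent sets up to the tree threshold. *STOC* (2006), 140–149.
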